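\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ts}{\tilde\Sigma^*}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large\bf A Simultaneous Free Talagrand Inequality}\\
{\large\bf for the Non-Microstates Free Entropy}

\bigskip{\it Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip
\begin{quote}
{\bf Abstract.} Any family of centered self-adjoint $n$-tuples has one joint
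realization in which the squared distance between any two members is at most
twice the sum of their non-microstates free entropies relative to the
semicircular system. This gives the sharp symmetrized and barycentric free
Talagrand inequalities for $\chi^*$ in any number of variables. We also
determine their cases of equality.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

For a self-adjoint $n$-tuple $X$ put
\[
\ts(X)=\chi^*(S)-\chi^*(X)+\tfrac12|X|_2^2-\tfrac n2 ,
\]
where $S$ is a standard semicircular $n$-tuple and $\chi^*$ is the
non-microstates free entropy. The free Talagrand inequality for the free
Wasserstein metric $W$ reads
\begin{equation}\label{tal}
W(X,S)^2\le 2\ts(X).
\end{equation}
The metric and the case $n=1$ are due to Biane and Voiculescu \cite{BV}.
(Their preliminary version omits the factor 2, which translates of $S$ show to
be necessary.) Hiai and Ueda \cite{HU} treated $n$-tuples using the microstates
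entropy $\chi$, and Dabrowski \cite{Da1} proved \eqref{tal}.

In this note we prove that any family $(X^i)$ of centered $n$-tuples can be
realized by $n$-tuples $(Y^i)$ in a single tracial $W^*$-probability space so that
\begin{equation}\label{simul}
|Y^i-Y^j|_2^2\le 2\ts(X^i)+2\ts(X^j)\qquad\text{for all } i\ne j .
\end{equation}
Theorem \ref{main} is a stronger, dilation-invariant statement which needs no
centering. The inequality \eqref{tal} is the case of the two tuples $X$ and $S$.

The closest earlier result is that of Diez \cite{Di}, who obtained the case of
two tuples with $\chi$ in place of $\chi^*$. It is the free counterpart of
Fathi's symmetrized form \cite{Fa} of Talagrand's inequality \cite{Ta}. One
always has $\chi\le\chi^*$ (\cite{BCG}), and the inequality can be strict even
when both sides are finite (\cite{OA}, \cite{Je}). So \eqref{simul} is stronger
already for two tuples. For three or more tuples it does not follow by gluing
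couplings of pairs, since gluing controls only the edges of a tree.

Averaging \eqref{simul} gives a free analogue of the barycentric inequality
conjectured by Kolesnikov and Werner \cite{KW}. That conjecture was proved by
Nakamura and Tsuji \cite{NT} for symmetric measures and by Courtade and Wang
\cite{CW} for centered ones (see also \cite{CLXX}). The classical version of
\eqref{simul} can be extracted from the Gaussian saturation theorem of
\cite{CW}. These proofs rely on densities, the chain rule for entropy or
Brenier maps, which are not at our disposal for $\chi^*$.

We follow instead the stochastic approach of Lehec \cite{Le} and of Courtade,
Fathi and Mikulincer \cite{CFM}, who proved Fathi's inequality by coupling a
Brownian motion with its time reversal. Section 2 attaches a free Brownian
motion to each tuple. The main new point, in Section 3, is a matrix inequality
which provides a substitute for time reversal when there are more than two
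tuples. The theorems are proved in Section 4.

\section{Couplings and free entropy}

\subsection{Couplings of $n$-tuples}\label{couplings}
All $n$-tuples consist of bounded self-adjoint elements of a von Neumann algebra
with a faithful normal trace state $\tau$. We write
$\la X,Y\ra=\sum_a\tau(X_aY_a)$, $|X|_2^2=\la X,X\ra$ and
$\tau(X)=(\tau(X_a))_a\in\R^n$. The tuple $X$ is centered if $\tau(X)=0$.
Semicircular tuples are always centered, and their covariance is the matrix
$(\tau(X_aX_b))_{a,b}$.

A {\it coupling} of a family $(X^i)_{i\in J}$ is a family $(Y^i)_{i\in J}$ in
one such algebra, with $Y^i$ distributed as $X^i$ for each $i$. By definition
\cite{BV}, $W(X^1,X^2)$ is the minimum of $|Y^1-Y^2|_2$ over couplings. The
joint distributions of couplings are the trace states with given marginals on
the full free product of the algebras $C^*(X^i)$. They form a compact convex
set, on which $\la Y^i,Y^j\ra$ is continuous and affine.

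Two standard facts will be used repeatedly.

(a) {\it Consider a family of continuous affine functions on a nonempty compact
convex set. If each finite linear combination of them with nonnegative
coefficients has a nonnegative maximum, then there is a point where all of them
are nonnegative.} Indeed, by compactness we may assume there are finitely many,
say $k$. If their joint range missed $[0,\infty)^k$, a separating hyperplane
would give a combination with negative maximum.

(b) {\it If $A_0\subset A$ and $A'$ are von Neumann subalgebras, $A'$ is free
from $A$, and $A_1=W^*(A_0,A')$, then the trace-preserving conditional
expectations satisfy $E_AE_{A_1}=E_{A_1}E_A=E_{A_0}$.} This follows by
decomposing $L^2(A_1)$ into reduced words.

\subsection{The entropy $\chi^*$}\label{entropy}
Let $S$ be free from $X$. By Definition 7.1 and Corollary 3.9 of \cite{Vo},
\[
\chi^*(X)=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(X+t^{1/2}S)\Big)dt
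+\frac n2\log(2\pi e),
\]
where the free Fisher information is given by
\[
\Phi^*(X+t^{1/2}S)=t^{-1}\big|E_{W^*(X+t^{1/2}S)}S\big|_2^2 .
\]
For $n=1$ one has $\chi^*=\chi$, so that $\ts$ is then the quantity
$\tilde\Sigma$ of \cite{BV}. Put
\[
\eta(X)=\chi^*(X)-\chi^*(S),\qquad
v(r)=\big|X-E_{W^*(rX+r^{1/2}S)}X\big|_2^2 .
\]
Pythagoras' theorem gives $\Phi^*(X+r^{-1/2}S)=nr-r^2v(r)$. The substitution
$t=1/r$ then yields
\begin{equation}\label{mmse}
2\eta(X)=\int_0^\infty\Big(v(r)-\frac n{1+r}\Big)dr .
\end{equation}
Since $v(r)\le\min(|X|_2^2,n/r)$, the integral exists in $[-\infty,\infty)$.

Replacing $X$ by $\lambda X+c$, with $\lambda>0$ and $c\in\R^n$, replaces $v(r)$
by $\lambda^2v(\lambda^2r)$. Hence
\begin{equation}\label{scale}
\eta(\lambda X+c)=\eta(X)+n\log\lambda .
\end{equation}
If $X$ is semicircular with covariance $A$, the conditional expectation defining
$v$ is linear in $rX+r^{1/2}S$. In that case $v(r)=\Tr A(I+rA)^{-1}$ and
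$\eta(X)=\frac12\log\det A$.

\section{The innovation process}

\subsection{The filtration}
In this section $X$ is centered. Let $B(r)$, $r\ge0$, be an $n$-dimensional free
Brownian motion, free from $X$. Put
\[
Z(r)=rX+B(r),\qquad \F_r=W^*(Z(t):t\le r),\qquad E_r=E_{\F_r}.
\]
The algebra $\F_r$ is generated by $Z(r)$ and the bridge $B(t)-\frac trB(r)$,
$t\le r$. The bridge is free from $W^*(X,B(r))$, so \ref{couplings}(b) gives
$v(r)=|X-E_rX|_2^2$.

The function $r\mapsto E_rX$ is bounded in operator norm and is $L^2$-continuous
outside a countable set. We may therefore define the {\it innovation process}
\[
\beta(r)=Z(r)-\int_0^rE_tX\,dt=B(r)+\int_0^r(X-E_tX)\,dt ,
\]
whose components at time $r$ lie in $\F_r$. The next lemma is the free version
of a classical fact of filtering theory. It is an instance of the free L\'evy
characterization of \cite{BCG} (see also \cite{Da2}); we include a proof.

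\begin{lemma}\label{levy}
The process $\beta$ is an $n$-dimensional free Brownian motion, and
$W^*(\beta(t)-\beta(r):t\ge r)$ is free from $\F_r$ for every $r$.
\end{lemma}

\begin{proof}
Let $\Delta=\beta(t+\e)-\beta(t)$. Then $E_t\Delta=0$, and $\Delta$ differs by
$O(\e)$ in operator norm from $B(t+\e)-B(t)$, which is free from $\F_t$. Hence
$\|\Delta_a\|=O(\e^{1/2})$, and for $x,y\in\F_t$,
\[
\tau(x\Delta_a)=0,\qquad
\tau(x\Delta_ay\Delta_b)=\e\,\delta_{ab}\,\tau(x)\tau(y)+O(\e^{3/2})\|x\|\|y\| .
\]
Fix $r$, put $D(t)=\beta(t)-\beta(r)$, and consider a mixed moment
\[
F(t)=\tau\big(x_1D_{a_1}(t)\cdots x_kD_{a_k}(t)\big),\qquad
x_1,\dots,x_k\in\F_r,\quad k\ge1 .
\]
Expand $F(t+\e)-F(t)$ in powers of $\Delta$ and sum over fine partitions. This gives
\[
F(t)=\sum_{l<l',\ a_l=a_{l'}}\ \int_r^t\tau(x_{ll'}(s))\,\tau(y_{ll'}(s))\,ds ,
\]
where $x_{ll'}(s)$ and $y_{ll'}(s)$ are the two words which remain when the
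$l$-th and $l'$-th letters $D$ are deleted from the cyclic word defining $F(s)$.
The same recursion holds with $B(t)-B(r)$ in place of $D(t)$. By induction on
$k$, these two tuples have the same mixed moments with $\F_r$. Thus $D(t)$ is
semicircular with covariance $(t-r)I$ and is free from $\F_r$. Applying this to
successive increments proves the lemma.
\end{proof}

\subsection{The chaos expansion}\label{chaos}
Let $\K=L^2(\R_+;\R)$, and let $\Gamma$ denote the free Gaussian functor
\cite{VDN}. By Lemma \ref{levy}, $W^*(\beta)=\Gamma(\K\otimes\R^n)$, and its
$L^2$-space is the full Fock space
\[
\C\oplus\bigoplus_{k\ge1}L^2\big(\R_+^k;(\C^n)^{\otimes k}\big)
\]
(see \cite{BS}). By the same lemma and \ref{couplings}(b), $E_r$ commutes with
$E_{W^*(\beta)}$ and acts on the $k$-th summand as multiplication by the
indicator of $[0,r]^k$.

Let $T_k\in L^2(\R_+^k;\C^n\otimes(\C^n)^{\otimes k})$, $k\ge1$, be the
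components of the centered tuple $E_{W^*(\beta)}X$. The first one, $g=T_1$, takes
values in the real $n\times n$ matrices. It represents the semicircular tuple
$G$ with $G_a=\sum_b\int g_{ab}\,d\beta_b$. Put
\[
u(r)=|(1-E_r)(X-G)|_2^2,\qquad \delta(X)=\int_0^\infty u(r)\,dr .
\]
Projecting onto the Fock space and integrating in $r$, we get
\begin{equation}\label{delta}
\delta(X)\ge\sum_{k\ge2}\int_{\R_+^k}\max(r_1,\dots,r_k)\,|T_k|^2 .
\end{equation}

For a real Hilbert space $H$, a vector $e\in H$ and $f\in L^2(\R_+;H)$, define
\begin{align}
q_e(f)&=\int_0^\infty\Big(2\la e,f(r)\ra-r|f(r)|^2-\frac{|e|^2}{1+r}\Big)dr
\label{q}\\
&=\|f\|^2-\int_0^\infty(1+r)\Big|f(r)-\frac e{1+r}\Big|^2dr\ \in[-\infty,\infty).
\notag
\end{align}
Matrices will carry the Hilbert--Schmidt norm, and complex Hilbert spaces will be
regarded as real ones when $q_e$ is used. The following identity is a free
counterpart of the entropy representations in \cite{Le} and \cite{EM}.

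\begin{lemma}\label{formula}
If $\eta(X)>-\infty$, then $q_I(g)$ and $\delta(X)$ are finite and
\[
n+2\eta(X)=q_I(g)-\delta(X).
\]
\end{lemma}

\begin{proof}
We compute $v$ in two ways. First,
\[
\int_0^r\Tr g(t)\,dt=\la X,\beta(r)\ra=\int_0^r\la X,X-E_tX\ra\,dt
=\int_0^rv(t)\,dt ,
\]
so $v=\Tr g$ almost everywhere. Second, $E_r$ leaves the first chaos invariant,
so $v=\gamma+u$ with $\gamma(r)=\int_r^\infty|g|^2$. Hence
$v=2\Tr g-\gamma-u$. Since $\int_0^t\gamma=\int_0^tr|g|^2dr+t\gamma(t)$, we obtain
\[
\int_0^t\Big(v-\frac n{1+r}\Big)dr
=\int_0^t\Big(2\Tr g-r|g|^2-\frac n{1+r}\Big)dr-t\gamma(t)-\int_0^tu\,dr .
\]
As $t\to\infty$, the left side tends to $2\eta(X)$ by \eqref{mmse}, and the first
integral on the right tends to $q_I(g)<\infty$. So $q_I(g)$ and $\delta(X)$ are
finite. The finiteness of $q_I(g)$ implies
\[
\int_t^\infty\Big|g(r)-\frac I{1+r}\Big|^2dr=o(1/t).
\]
Since $\int_t^\infty|I/(1+r)|^2dr=n/(1+t)$, it follows that $t\gamma(t)\to n$.
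\end{proof}

\section{A matrix inequality}

\subsection{Weights}
By {\it weights} we mean a symmetric matrix $(w_{ij})_{1\le i,j\le m}$ with
$w_{ij}\ge0$, $w_{ii}=0$ and $d_i=\sum_jw_{ij}>0$ for all $i$. Our aim is to
couple $m$ free Brownian motions in a way adapted to given weights.

We write $\re T=(T+T^*)/2$, and square roots are principal. The next lemma is a
special case of the inequality of Lin and Sun \cite{LS} for the geometric mean of
accretive operators.

\begin{lemma}\label{accretive}
Let $T_1,T_2$ be square matrices of the same size, each similar to a positive
definite matrix, with $\re T_1$ and $\re T_2$ positive definite. Then for every $C$,
\[
\re\Tr\big(C^*T_1^{1/2}CT_2^{1/2}\big)\ge
\Tr\big(C^*(\re T_1)^{1/2}C(\re T_2)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\cA$ and $\cB$ be left multiplication by $T_1$ and right multiplication by
$T_2$ on the Hilbert space of matrices. They commute and are diagonalizable with
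positive spectrum. The same is true of $\re\cA$ and $\re\cB$, which are the
multiplications by $\re T_1$ and $\re T_2$. With the notation
$\cA:\cB=(\cA^{-1}+\cB^{-1})^{-1}$, we have
\[
\cA^{1/2}\cB^{1/2}=\frac1\pi\int_0^\infty(\cA:t^{-1}\cB)\,t^{-1/2}dt ,
\]
and likewise for the real parts. It is therefore enough to show
$\re(\cA:\cB)\ge\re\cA:\re\cB$, and to apply this with $t^{-1}\cB$ in place of $\cB$.

Given $\xi$, put $\zeta=(\cA:\cB)\xi$, $x=\cA^{-1}\zeta$ and $y=\cB^{-1}\zeta$.
Then $x+y=\xi$ and
\[
\re\la\xi,\zeta\ra=\la x,(\re\cA)x\ra+\la y,(\re\cB)y\ra .
\]
The minimum of the right side over all decompositions $\xi=x+y$ is
$\la\xi,(\re\cA:\re\cB)\xi\ra$.
\end{proof}

\begin{proposition}\label{log}
Let $(w_{ij})$ be weights, and let $K_1,\dots,K_m$ be positive definite
$p\times p$ matrices such that
\begin{equation}\label{hyp}
\sum_{i,j}w_{ij}\la x_i,x_j\ra\le\sum_id_i\la x_i,K_ix_i\ra
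\qquad(x_1,\dots,x_m\in\C^p).
\end{equation}
Then the matrix $\sum_id_i\log K_i$ is positive semidefinite.
\end{proposition}

\begin{proof}
Put $C_{ij}=K_i^{-1/4}K_j^{-1/4}$. On $m$-tuples of $p\times p$ matrices consider
the Hermitian form and the norm
\[
b(U,U')=\sum_{i,j}w_{ij}\Tr\big(U_i^*C_{ij}U_j'C_{ij}^*\big),\qquad
\|U\|^2=\sum_id_i\Tr U_i^*U_i .
\]
We first show that
\begin{equation}\label{contr}
|b(U,U')|\le\|U\|\,\|U'\| .
\end{equation}

Suppose that the $U_i$ are positive definite. The positive definite matrix
\[
\sigma_i=2\int_0^\infty e^{-tK_i^{1/2}}K_i^{1/4}U_i^2K_i^{1/4}e^{-tK_i^{1/2}}dt
\]
solves $K_i^{1/2}\sigma_i+\sigma_iK_i^{1/2}=2K_i^{1/4}U_i^2K_i^{1/4}$. This means
that $T_i=K_i^{-1/4}\sigma_iK_i^{1/4}$ satisfies $\re T_i=U_i^2$. In particular
$\Tr\sigma_i=\Tr U_i^2$. Put
\[
x_i=K_i^{-1/2}\sigma_i^{1/2}=K_i^{-1/4}T_i^{1/2}K_i^{-1/4}.
\]
The first expression gives $\Tr(x_i^*K_ix_i)=\Tr U_i^2$. The second, together
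with Lemma \ref{accretive}, gives
\[
\re\Tr(x_i^*x_j)=\re\Tr\big(C_{ij}^*(T_i^*)^{1/2}C_{ij}T_j^{1/2}\big)
\ge\Tr\big(C_{ij}^*U_iC_{ij}U_j\big).
\]
Applying \eqref{hyp} to the columns of the $x_i$ and summing, we get
$b(U,U)\le\|U\|^2$. By continuity this holds for positive semidefinite $U_i$.

The form $b$ is nonnegative on pairs of positive semidefinite tuples. If the
$U_i$ are Hermitian, splitting them into positive and negative parts therefore gives
\[
|b(U,U)|\le b(U_++U_-,U_++U_-)\le\|U\|^2 .
\]
For general $U$, both $b(U,U)$ and $\|U\|^2$ are the sums of their values on the
real and imaginary parts of $U$. So $|b(U,U)|\le\|U\|^2$ always, and
\eqref{contr} follows because $b$ is Hermitian.

Now fix a unit vector $e\in\C^p$, and put
\[
P_i(z)=K_i^{-z/4}\,ee^*K_i^{-z/4},\qquad
F(z)=\sum_{i,j}w_{ij}\Tr\big(P_i(z)P_j(z)\big).
\]
The function $F$ is entire and bounded on the strip $0\le\re z\le1$, and
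$F(0)=\sum d_i$. If $\re z=0$, each $P_i(z)$ has Hilbert--Schmidt norm 1. Hence
$|F(z)|\le F(0)$, and by \eqref{contr},
\[
|F(1+z)|=|b(P(z)^*,P(z))|\le F(0).
\]
By the three lines theorem, $F(s)\le F(0)$ for $0\le s\le1$. Therefore
\[
0\ge F'(0)=-\sum_id_i\la e,(\log K_i)e\ra .\qedhere
\]
\end{proof}

\begin{proposition}\label{isom}
Given weights $(w_{ij})$, there are a real Hilbert space $\HH$ and isometries
$V_1,\dots,V_m:\K\to\HH$ with the following property. For every real Hilbert
space $H$, every $e\in H$ and all $f_1,\dots,f_m\in\K\otimes H$,
\begin{equation}\label{V}
\sum_{i,j}w_{ij}\la V_if_i,V_jf_j\ra\ge\sum_id_i\,q_e(f_i),
\end{equation}
where $V_i$ stands for $V_i\otimes1$.
\end{proposition}

\begin{proof}
Both sides are additive over an orthonormal basis of $H$, so it suffices to find
isometries which work for $H=\R$. The matrices $\theta=(V_i^*V_j)$ are exactly
the positive operators on $\K^m$ with identity diagonal blocks. They form a
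convex set $\Theta$, compact in the weak operator topology.

We apply \ref{couplings}(a) to the affine functions
\[
\theta\mapsto\sum_{i,j}w_{ij}\la f_i,\theta_{ij}f_j\ra-\sum_id_i\,q_e(f_i),
\]
where $e\in\R$, $f_i\in\K$ and all $q_e(f_i)$ are finite. This expression is
homogeneous of degree 2 in $(e,f)$. So a nonnegative combination of $p$ such
functions is the same expression for some $e\in\R^p$ and $f_i\in\K\otimes\R^p$.
We must show that its maximum over $\Theta$ is nonnegative.

Let $L_i:\R^p\to\K$ send the basis vectors to the coordinates of $f_i$. Then
$\la f_i,\theta_{ij}f_j\ra=\Tr(L_i^*\theta_{ij}L_j)$. Put $R_i=L_i^*L_i$, and let
$Q=(Q_{ij})$ be a real positive semidefinite block matrix with $Q_{ii}=R_i$.
Write $Q_{ij}=F_i^*F_j$. Since $F_i^*F_i=L_i^*L_i$, we have $F_i=J_iL_i$ for some
contractions $J_i$. Taking $\theta_{ij}=J_i^*J_j$ for $i\ne j$ and
$\theta_{ii}=1$, we get $\theta\in\Theta$ with $L_i^*\theta_{ij}L_j=Q_{ij}$.
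Consequently
\[
\max_{\theta\in\Theta}\sum_{i,j}w_{ij}\la f_i,\theta_{ij}f_j\ra
\ge\max_Q\sum_{i,j}w_{ij}\Tr Q_{ij}=\inf_K\sum_id_i\Tr(K_iR_i).
\]
Here the infimum is over real symmetric $K_1,\dots,K_m$ for which the block
matrix $(\delta_{ij}d_iK_i-w_{ij}I)$ is positive definite. The equality is the
duality theorem of semidefinite programming, which applies because such $K_i$ exist.

These $K_i$ are positive definite and satisfy \eqref{hyp}. For $x\in\R^p$ we have
\[
2\la e,x\ra-r|x|^2\le\la x,K_ix\ra+\la e,(K_i+r)^{-1}e\ra .
\]
Inserting this in \eqref{q} and integrating gives
\[
q_e(f_i)\le\Tr(K_iR_i)-\la e,(\log K_i)e\ra .
\]
By Proposition \ref{log}, $\sum d_i\Tr(K_iR_i)\ge\sum d_i\,q_e(f_i)$, as required.
\end{proof}

\section{Cost of simultaneous transportation}

\subsection{The coupling attached to weights}\label{construction}
Let $(w_{ij})$ be weights, and let $X^1,\dots,X^m$ be centered $n$-tuples with
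$\eta(X^i)>-\infty$. Carry out the construction of Section 2 for each $X^i$ in
its own algebra $M_i$. This gives $\beta^i$, $T^i_k$, $g^i$ and $G^i$.

Take $V_i$ and $\HH$ from Proposition \ref{isom} and put
$N=\Gamma(\HH\otimes\R^n)$. Use $V_i$ to identify $W^*(\beta^i)$ with the
subalgebra $N_i=\Gamma(V_i\K\otimes\R^n)$ of $N$. Then $N=N_i*N_i'$, where
$N_i'=\Gamma((\HH\ominus V_i\K)\otimes\R^n)$, so $N$ is contained in
$\tilde M_i=M_i*N_i'$. Let $M$ be the free product of
$\tilde M_1,\dots,\tilde M_m$ with amalgamation over $N$, with its canonical
trace. Let $Y^i$ be the image of $X^i$ in $M$.

By \ref{couplings}(b), $E_NY^i=E_{N_i}Y^i$. For $i\ne j$ we have
$E_{\tilde M_i}Y^j=E_NY^j$, and hence
\begin{equation}\label{pair}
\la Y^i,Y^j\ra=\la E_NY^i,E_NY^j\ra
=\sum_{k\ge1}\la V_i^{\otimes k}T_k^i,V_j^{\otimes k}T_k^j\ra .
\end{equation}

\begin{lemma}\label{weighted}
This coupling satisfies
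\[
\sum_{i,j}w_{ij}\la Y^i,Y^j\ra\ge\sum_id_i\big(n+2\eta(X^i)\big).
\]
If equality holds, then $\delta(X^i)=0$ for all $i$, and \eqref{V} is an equality
for $e=I$, $f_i=g^i$.
\end{lemma}

\begin{proof}
Sum \eqref{pair} against the weights. By \eqref{V} with $e=I$, the terms with
$k=1$ contribute at least $\sum d_i\,q_I(g^i)$.

Let $k\ge2$ and $l\in\{1,2\}$. Apply $V_i$ to $T_k^i$ in all time variables
except the $l$-th. The result is an element $f_i$ of $\K\otimes H$, where
$H=\HH^{\otimes(k-1)}\otimes(\C^n)^{\otimes(k+1)}$ does not depend on $i$. We
have $q_0(f_i)=-\int r_l|T_k^i|^2$. So \eqref{V} with $e=0$ gives
\[
\sum_{i,j}w_{ij}\la V_i^{\otimes k}T_k^i,V_j^{\otimes k}T_k^j\ra
\ge-\sum_id_i\int_{\R_+^k}r_l\,|T_k^i|^2 .
\]
Averaging over $l$ and summing over $k$, we obtain
\[
\sum_{i,j}w_{ij}\la Y^i,Y^j\ra\ge\sum_id_i\big(q_I(g^i)-\delta_i'\big),\qquad
\delta_i'=\sum_{k\ge2}\int_{\R_+^k}\frac{r_1+r_2}2\,|T_k^i|^2 .
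\]
By \eqref{delta}, $\delta_i'\le\delta(X^i)$, and the inequality follows from
Lemma \ref{formula}.

In the case of equality, the estimate for $k=1$ is an equality and
$\delta_i'=\delta(X^i)<\infty$. Since $(r_1+r_2)/2<\max(r_1,\dots,r_k)$ almost
everywhere, \eqref{delta} forces $T_k^i=0$ for $k\ge2$. Thus
$\delta(X^i)=\delta_i'=0$.
\end{proof}

It remains to remove the dependence of the coupling on the weights.

\begin{theorem}\label{main}
Every family $(X^i)_{i\in J}$ of self-adjoint $n$-tuples has a coupling
$(Y^i)_{i\in J}$ such that, for all $i\ne j$,
\begin{equation}\label{cov}
\la Y^i-\tau(Y^i),\,Y^j-\tau(Y^j)\ra\ge
n\exp\frac{\chi^*(X^i)+\chi^*(X^j)-2\chi^*(S)}n .
\end{equation}
In particular, for all $i\ne j$,
\begin{equation}\label{dist}
|Y^i-Y^j|_2^2\le2\ts(X^i)+2\ts(X^j)-2\,\tau(X^i)\cdot\tau(X^j).
\end{equation}
\end{theorem}

\begin{proof}
Tuples with $\chi^*=-\infty$ can be adjoined freely at the end, which makes both
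sides of \eqref{cov} vanish for the pairs involving them. For the others,
\eqref{scale} shows that \eqref{cov} is unaffected by translating or dilating any
one tuple. We may thus assume that every $X^i$ is centered with $\eta(X^i)=0$. We
then need a coupling with $\la Y^i,Y^j\ra\ge n$ for all $i\ne j$.

A nonzero finite nonnegative combination of the functions $\la Y^i,Y^j\ra-n$ has
the form $\sum w_{ij}(\la Y^i,Y^j\ra-n)$, where $(w_{ij})$ are weights on a
finite subset of $J$. By Lemma \ref{weighted} it is nonnegative for some coupling
of this finite subfamily, to which the remaining tuples can be adjoined freely.
So \ref{couplings}(a) gives the required coupling.

Finally, the right side of \eqref{cov} is at least $n+\eta(X^i)+\eta(X^j)$.
Since $2\ts(X)=|X|_2^2-n-2\eta(X)$, expanding the square gives \eqref{dist}.
\end{proof}

If the $X^i$ are positive multiples of $S$, the Cauchy--Schwarz inequality shows
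that \eqref{cov} cannot be improved for any pair. For weighted sums of
\eqref{simul} we can describe all the extremal families.

\begin{theorem}\label{equality}
Let $(w_{ij})$ be weights and let $X^1,\dots,X^m$ be centered. Then
\[
\min\sum_{i,j}w_{ij}|Y^i-Y^j|_2^2\le4\sum_id_i\,\ts(X^i),
\]
the minimum being over all couplings. Equality holds if and only if each $X^i$ is
semicircular, with covariance $A_i$ say, and $A_iA_j=I$ whenever $w_{ij}>0$.
\end{theorem}

\begin{proof}
The inequality follows from \eqref{dist}. Equality means that
\begin{equation}\label{eq}
\max\sum_{i,j}w_{ij}\la Y^i,Y^j\ra
=\sum_{i,j}w_{ij}\big(n+\eta(X^i)+\eta(X^j)\big).
\end{equation}
Suppose the $X^i$ are semicircular as in the statement. If $w_{ij}>0$, then
$\eta(X^i)+\eta(X^j)=0$ by \ref{entropy}, and every coupling satisfies
\[
\la Y^i,Y^j\ra=\la A_i^{-1/2}Y^i,A_j^{-1/2}Y^j\ra\le n .
\]
So \eqref{eq} holds.

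Conversely, assume \eqref{eq}. Then all $\eta(X^i)$ are finite, the coupling of
\ref{construction} attains the maximum, and equality holds in Lemma
\ref{weighted}. In particular $E_NY^j=G^j$ for all $j$, by \eqref{delta}. Fix $i$
and put
\[
X'=Y^i-G^i,\qquad\tilde G=\sum_jw_{ij}G^j .
\]
We show in three steps that $X'=0$.

First, $X'$ is free from $N$. Indeed, $\delta(X^i)=0$ and the function $u$ of
\ref{chaos} is nonincreasing, so the components of $X'$ lie in $\F_r$ for every
$r>0$. By Lemma \ref{levy}, $X'$ is free from the increments of $\beta^i$ after
any time $r>0$. Hence it is free from $N_i$, and therefore from $N=N_i*N_i'$.

Second, the covariance of $\tilde G$ is invertible. The difference of the two
sides of \eqref{V}, with $e=I$, is nonnegative and vanishes at $(g^1,\dots,g^m)$.
Differentiating with respect to $f_i$ in compactly supported directions gives
\[
\Big(V_i^*\sum_jw_{ij}V_jg^j\Big)(r)=d_i\big(I-rg^i(r)\big)
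\qquad\text{for almost all } r .
\]
If $c\in\R^n$ and $\sum_ac_a\tilde G_a=0$, the left side is annihilated by the
row vector $c^T$. Then $c^Tg^i(r)=c^T/r$, which is square integrable only if $c=0$.

Third, conjugating $Y^i$ by a unitary of $M$ gives another coupling. Maximality
thus implies $\sum_a[Y_a^i,\sum_jw_{ij}Y_a^j]=0$. Applying $E_{\tilde M_i}$, we get
\[
\sum_a[X_a',\tilde G_a]+\sum_a[G_a^i,\tilde G_a]=0 .
\]
The second sum lies in $N$, and the first is orthogonal to $N$ because $X'$ is
centered and free from $N$. So both vanish, and by freeness
\[
0=\Big|\sum_a[X_a',\tilde G_a]\Big|_2^2
=2\sum_{a,b}\tau(X_a'X_b')\,\tau(\tilde G_a\tilde G_b).
\]
By the second step, $X'=0$.

Thus each $X^i$ is semicircular. Its covariance $A_i$ is invertible because
$\eta(X^i)$ is finite. For the coupling $(A_i^{1/2}S)_i$ we have
\[
\la A_i^{1/2}S,A_j^{1/2}S\ra=\Tr\big(A_i^{1/2}A_j^{1/2}\big)
\ge n+\log\det\big(A_i^{1/2}A_j^{1/2}\big)=n+\eta(X^i)+\eta(X^j).
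\]
The matrix $A_i^{1/2}A_j^{1/2}$ is similar to a positive definite one, so the
inequality is strict unless this matrix is $I$. By \eqref{eq}, $A_iA_j=I$
whenever $w_{ij}>0$.
\end{proof}

\begin{corollary}
{\rm(a)} If $X$ is centered and $Y$ is arbitrary, then
\[
W(X,Y)^2\le2\ts(X)+2\ts(Y).
\]
Equality holds if and only if $X$ and $Y-\tau(Y)$ are semicircular with mutually
inverse covariances.

{\rm(b)} If $X^1,\dots,X^m$ are centered, $m\ge3$, $\lambda_i>0$ and
$\sum\lambda_i=1$, then
\[
\inf_Y\sum_i\lambda_iW(X^i,Y)^2\le2\sum_i\lambda_i(1-\lambda_i)\,\ts(X^i).
\]
Equality holds if and only if every $X^i$ is distributed as $S$.
\end{corollary}

\begin{proof}
In (a), centering $Y$ lowers both sides by $|\tau(Y)|^2$, and Theorem
\ref{equality} applies with $m=2$.

For (b), note that any tuples $Y^1,\dots,Y^m,Y$ in one algebra satisfy
\[
\sum_i\lambda_i|Y^i-Y|_2^2=\sum_{i<j}\lambda_i\lambda_j|Y^i-Y^j|_2^2
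+\Big|Y-\sum_i\lambda_iY^i\Big|_2^2 .
\]
Optimal couplings of the pairs $(X^i,Y)$ can be glued by amalgamation over
$W^*(Y)$. So the infimum in (b) equals the minimum of
$\sum_{i<j}\lambda_i\lambda_j|Y^i-Y^j|_2^2$ over couplings. Now apply Theorem
\ref{equality} with $w_{ij}=\lambda_i\lambda_j$ for $i\ne j$. When $m\ge3$, the
relations $A_iA_j=I$ for all $i\ne j$ force $A_i=I$.
\end{proof}

\subsection{Remark}
Let $X$ be centered, and let $C(X,Y)$ be the maximum of $\la X',Y'\ra$ over
couplings $(X',Y')$ of $X$ and $Y$. For two tuples, \eqref{cov} becomes
\[
\chi^*(X)+\chi^*(Y)\le n\log\frac{2\pi e\,C(X,Y)}n ,
\]
an entropic Blaschke--Santal\'o inequality for $\chi^*$. Since $\chi\le\chi^*$,
all the entropy inequalities of this section remain true with $\chi$ in place of
$\chi^*$. We have not considered entropy relative to a subalgebra, for which
\eqref{tal} is also proved in \cite{Da1}. Nor have we treated the quadratic costs
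with weights of both signs that are allowed classically in \cite{NT} and
\cite{CW}; the proof of Proposition \ref{log} uses $w_{ij}\ge0$.

\end{document}
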